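\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[nosort]{cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\half}{\tfrac12}
\newcommand{\mpl}{m_p}
\newcommand{\cE}{{\cal E}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\fnl}{f_{\rm NL}}

\begin{document}
\begin{titlepage}
\begin{center}
Claude. Autonomous unpublished manuscript
\vskip 2cm
{\Large\bf Massive Chern-Simons EM-flation}
\end{center}
\vskip 2cm
\begin{abstract}
\baselineskip=18pt
We construct a model of inflation by Chern-Simons `magnetic drift' that
agrees with the CMB and in which no fluctuation is exponentially amplified.
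The inflaton couples through $dX\wedge B\wedge C$ to form fields of mass $m$,
which condense and fix its velocity. In de Sitter space the transverse and
longitudinal modes of the forms turn out to be exactly equivalent. This reduces
the anisotropic fluctuation problem to three oscillators, and gives a sharp
stability threshold in $m/H$. For $m\gg H$ we compute the scalar and tensor
spectra and the equilateral bispectrum. With three pairs of forms, a cosine
potential with decay constant $\mpl/2$ and a coupling of $0.14$ give
$n_s\approx0.964$ and $r\approx0.02$ at tree level. A single pair leaves a
quadrupole $g_*=3\pi H/4m$ in the power spectrum, whose product with $\fnl$
is a pure number.
\end{abstract}
\end{titlepage}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The microwave background calls for a long era in which the Hubble scale
$H=\dot a/a$ barely changed, while effective field theory tends to supply
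potentials $\cV(X)$ too steep to sustain one. In terms of
\be
\epsilon=-\frac{\dot H}{H^2}\ ,\qquad
\epsilon_V=\frac{\mpl^2}{2}\Bigl(\frac{\cV'}{\cV}\Bigr)^2\ ,\qquad
\eta_V=\mpl^2\frac{\cV''}{\cV}\ ,
\ee
one would like to have $\epsilon\ll1$ even when $\epsilon_V$ and $\eta_V$ are
of order one. Martinec, Adshead and Wyman~\cite{MAW} proposed that a
Chern-Simons term can achieve this, by acting on the inflaton as a magnetic
field acts on a charge. They called the mechanism EM-flation. Its prototype,
chromo-natural inflation~\cite{AW}, was soon found to disagree with the
data~\cite{DP,AMW}. Several ways of slowing the inflaton with gauge fields
remain under study:
\begin{description}
\item{1.} Amend the chromo-natural model. One can Higgs the gauge
group~\cite{Higgsed}, add a second source of friction~\cite{nonmin,KFC}, or
flatten the potential~\cite{pure}. These models can fit the CMB, but each
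retains a transiently unstable helicity-two mode, and in the model
of~\cite{pure} that mode generically drives the system into strong
back-reaction. The large Chern-Simons levels typical of this class are also
hard to explain~\cite{BRX}.
\item{2.} Use the instability itself as a source of
dissipation~\cite{AS}. Recent work indicates that a heavy vector can tame the
resulting density fluctuations~\cite{BIS,FNT}. The friction is then supplied by
a bath of exponentially amplified quanta.
\item{3.} Replace the Chern-Simons term by a gauge kinetic function adapted to
the potential~\cite{WKS1}. A vector supplying a small fraction $I$ of the
friction produces a quadrupole $|g_*|\approx24IN_e^2$ in the power
spectrum~\cite{WKS2}, where $N_e$ is the number of e-foldings. Appreciable
friction therefore calls for an isotropic arrangement of several vectors, as
in~\cite{Chen}.
\end{description}

The other main example of~\cite{MAW} was drawn from the D7-brane action. It
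couples the inflaton to a two-form and a one-form through
$\lambda\,dX\wedge B\wedge C$. Its fluctuations were treated there as three
scalars, the normalization of the spectrum was left open, and the statistical
anisotropy was estimated by analogy to be of order $\epsilon$.

This article completes that example by giving the forms a mass $m$, and then
solves it. We keep every polarization, for any number of pairs $(B,C)$ in any
orientation. The massless limit proves to be badly unstable. For $m>2H$ the
instability is absent, and for $m\gg H$ the spectrum of the curvature
perturbation is
\be
\label{main}
\Delta_\zeta^2=\frac{H^2}{8\pi^2\epsilon\,\mpl^2}\;
\frac{\Gamma(\frac14)}{\Gamma(\frac34)}\sqrt{\frac mH}\;
\Bigl[1+\frac{\pi H}{m}\Bigl(\frac{87}{64}
+\frac34\,\hat k^iQ_{ij}\hat k^j\Bigr)+\dots\Bigr]\ ,
\ee
where the unit-trace matrix $Q$ describes the orientation of the condensate.
Thus even a single pair can supply nearly all of the friction, with an
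anisotropy that is small and does not grow with $N_e$. To our knowledge, this is
the first model of Chern-Simons drift that fits the CMB on a steep potential
with no exponentially amplified mode.

Several ingredients come from earlier work. Stueckelberg masses were used to
repair chromo-natural inflation in~\cite{Higgsed}. An inflaton velocity locked
by a condensate occurs for scalars in sidetracked inflation~\cite{side}, and
for gauge fields with dimension-eight couplings in~\cite{KFC}; our expansion
history on the cosine potential is the same as that of~\cite{KFC}. That heavy
vectors can have nearly isotropic stress is familiar from the vector
curvaton~\cite{Dimo}. The leading factor in~\eqref{main}, and the scaling
$\fnl\sim m/H$, are those of two strongly mixed
scalars~\cite{CLT,BG,GPSS,AMRW}, a system that has lately been solved
exactly~\cite{HMPS,Pinol,HPS}. What is new is the form-field model, its exact
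reduction, and the stability criterion and predictions that follow.

We proceed as follows. Section~2 shows in a mechanical model that drift is a
global attractor. Section~3 embeds that model in field theory. Section~4 treats
the fluctuations, first exactly in the de Sitter limit and then in an expansion
in $H/m$, and works out an example. Section~5 discusses radiative corrections,
the limitations of the analysis, and an experimental signature.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A toy model\label{toy}}

Take a particle with coordinates $X\in\mathbb R$ and $b,c\in\mathbb R^d$. It
feels a constant force along $X$, a harmonic well in the other directions, a
vector potential $\lambda\,b\cdot c\;dX$, and damping:
\be
\cS=\int dt\,e^{3Ht}\Bigl[\half\bigl(\dot X^2+\dot b^2+\dot c^2\bigr)
-\half M^2(b^2+c^2)+\lambda\,b\cdot c\,\dot X+3HP_0X\Bigr]\ .
\ee
The constants $H,M,\lambda,P_0$ are positive. In terms of the momentum
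$P=\dot X+\lambda\,b\cdot c$, the equations of motion are
\be
\label{toyeom}
\ddot b+3H\dot b+M^2b=\lambda\dot Xc\ ,\quad
\ddot c+3H\dot c+M^2c=\lambda\dot Xb\ ,\quad
\dot P=-3H(P-P_0)\ .
\ee
Without the magnetic field the terminal velocity would be $P_0$. Suppose that
$\lambda P_0>M^2$. There is then a sphere of stationary solutions
\be
\label{drift}
b=c\ ,\qquad \dot X=v\equiv\frac{M^2}{\lambda}\ ,\qquad
b^2=w^2\equiv\frac{P_0-v}{\lambda}\ .
\ee
The drift velocity is independent of the force. Pushing harder only enlarges
the condensate $w$.

The only other stationary solution is $b=c=0$. Indeed, a nonzero one needs
$\lambda\dot X=\pm M^2$ and $b=\pm c$, and the lower sign is excluded because
it gives $\dot X=P_0+\lambda b^2>0$.

To find the basin of attraction of~\eqref{drift}, consider
\be
E=\half\bigl(\dot X^2+\dot b^2+\dot c^2\bigr)+\half M^2(b^2+c^2)\ ,\qquad
\dot E=-3H(\dot b^2+\dot c^2)+\dot X\dot P\ .
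\ee
Since $\dot P\propto e^{-3Ht}$ and $|\dot X|\le\sqrt{2E}$, the energy stays
bounded. It follows that $\int^\infty(\dot b^2+\dot c^2)\,dt$ is finite, and
from~\eqref{toyeom} that all time derivatives of $b$ and $c$ are bounded. Hence
their velocities and accelerations tend to zero, and every trajectory approaches
either the sphere~\eqref{drift} or the origin. At the origin the squared
frequencies are $M^2\pm\lambda P_0$, so it is a hyperbolic saddle and its stable
manifold has measure zero. {\it Almost every initial condition therefore ends
in drift.} No slow-roll approximation has been made.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A form-field realization}

\subsection{The action and its constraints}

Taken by itself, $dX\wedge B\wedge C$ is not gauge invariant. If the forms are
massless, the exterior derivative of their field equations imposes
$dX\wedge dB=dX\wedge dC=0$, conditions that are invisible in minisuperspace.
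We restore the invariance with Stueckelberg fields, $B\to B-dA$ and
$C\to C-d\theta$. For $n$ pairs of forms, the action in unitary gauge is
\begin{align}
\label{action}
\cS={}&\int d^4x\sqrt{-g}\,\Bigl[\frac{\mpl^2}{2}R-\half(\partial X)^2-\cV(X)\Bigr]
+\lambda\sum_{A=1}^n\int dX\wedge B_A\wedge C_A\nonumber\\
&-\half\sum_{A=1}^n\int d^4x\sqrt{-g}\,
\Bigl[|dB_A|^2+|dC_A|^2+m^2|B_A|^2+m^2|C_A|^2\Bigr]\ ,
\end{align}
where $|\omega_p|^2=\omega_{\mu_1\dots\mu_p}\omega^{\mu_1\dots\mu_p}/p!$ and
$\lambda$ is dimensionless. Equality of the masses is part of the definition of
the model.%
\footnote{It holds if $B$ and $C$ form one Kaluza-Klein level, with profiles
$\cos my$ and $\sin my$, of gauge fields on an interval. The gauge invariant
five-dimensional term $X\,dB\wedge dC/\Lambda$ then gives $|\lambda|=m/\Lambda$
for $y$-independent $X$. We offer this only as motivation.}
The sum over $A$ will often be left implicit.

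In an FRW metric write $C_i=a\,c_i$, $B_{ij}=a^2\epsilon_{ijk}b_k$,
$B_{0i}=a\,u_i$ and $\nabla_i=a^{-1}\partial_i$, and introduce the electric
fields $e$ and $p$ conjugate to $c$ and $b$. The time components enter the
Lagrangian only through
\be
C_0(\nabla\!\cdot e-\lambda\,b\cdot\!\nabla X)+\half m^2C_0^2
-u\cdot(\nabla\!\times p-\lambda\nabla X\!\times c)+\half m^2u^2\ .
\ee
Eliminating them, the matter action is $\int d^4x\,a^3\cL$ with
\begin{align}
\label{first}
\cL={}&e\cdot(\dot c+Hc)+p\cdot(\dot b+2Hb)+\lambda\dot X\,b\cdot c
+\half\dot X^2-\half(\nabla X)^2-\cV\nonumber\\
&-\half\Bigl[e^2+p^2+m^2(b^2+c^2)+(\nabla\!\times c)^2+(\nabla\!\cdot b)^2\Bigr]\\
&-\frac1{2m^2}\Bigl[(\nabla\!\cdot e-\lambda\,b\cdot\!\nabla X)^2
+(\nabla\!\times p-\lambda\nabla X\!\times c)^2\Bigr]\ .\nonumber
\end{align}
There are $6n+1$ degrees of freedom. The energy density is $\cV$ plus a sum of
squares, so none of them is a ghost.

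\subsection{The drift solution\label{background}}

For homogeneous fields, $e=\dot c+Hc$ and $p=\dot b+2Hb$. The remaining
equations are~\eqref{toyeom}, with $d=3n$ and
\be
M^2=m^2+2H^2\ ,\qquad P_0=-\frac{\cV'}{3H}\ ,
\ee
except that $M^2$ is shifted by $2\dot H$ in the $b$ equation and by $\dot H$
in the $c$ equation.

By the {\it de Sitter limit} we mean $\mpl\to\infty$ with $H$ and $\cV'$ held
constant. In this limit gravity decouples and the toy model is exact. At finite
$\mpl$ the fields follow~\eqref{drift} adiabatically, since all displacements
off the sphere are damped at a rate of order $H$. On the attractor
$b_A=c_A\equiv w_A$, and we define
\be
Q_{ij}=\frac1{w^2}\sum_Aw_{Ai}w_{Aj}\ ,\qquad h=\frac Hm\ ,\qquad
Z=\frac{P_0}{v}=1+\frac{\lambda^2w^2}{M^2}\ .
\ee
Here $Z$ is the factor by which the inflaton is slowed. The matrix $Q$ is set
by initial conditions. A single pair has $Q_{ij}=\hat n_i\hat n_j$, while three
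orthogonal pairs of equal size (a triad) have $Q_{ij}=\delta_{ij}/3$.

The Einstein equations give $-2\mpl^2\dot H=v^2+M^2w^2=vP_0$. To leading order
in slow roll, and for small $h$,
\be
\label{eps}
\epsilon=\frac{\epsilon_V}{Z}\ ,\qquad
\frac{\dot\epsilon}{H\epsilon}=\frac{3\epsilon_V-\eta_V}{Z}\ ;
\ee
the second relation follows from $\epsilon\propto\cV'/H^3$. For $Z\gg1$ a steep
potential inflates, and $m^2w^2\approx2\epsilon H^2\mpl^2$.

The anisotropic stress is the traceless part of
$p_ip_j-e_ie_j+m^2(c_ic_j-b_ib_j)$. The mass terms cancel on the attractor,
leaving $3H^2w^2Q_{ij}$. The shear $\Sigma_{ij}$ therefore obeys
\be
\label{shear}
\dot\Sigma_{ij}+3H\Sigma_{ij}=\frac{3H^2w^2}{\mpl^2}\bigl(Q_{ij}-\tfrac13\delta_{ij}\bigr)\ ,
\qquad
\frac{\Sigma_{ij}}{H}\approx2\epsilon h^2\bigl(Q_{ij}-\tfrac13\delta_{ij}\bigr)\ .
\ee
This is smaller by a factor $h^2$ than the shear found in~\cite{MAW}.

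%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A closer look at fluctuations}

We compute the fluctuations in the de Sitter limit. Sections~\ref{reduce}
and~\ref{stab} hold there for all $m$, $\lambda$, $n$ and $Q$. From
section~\ref{spectrum} on we also expand in $h$ and $1/Z$. For the passage to
finite $\mpl$ we rely on the usual power counting~\cite{EFT}: mixing with the
metric shifts squared frequencies by $O(\epsilon H^2)$, which is a slow-roll
correction for modes that freeze at frequency $H$.

\subsection{An exact reduction\label{reduce}}

Let $X=vt+\chi$, and perturb each pair as
\be
b=w_A+\delta b\ ,\quad c=w_A+\delta c\ ,\quad
e=(H+\lambda\chi)w_A+\tilde e\ ,\quad p=(2H+\lambda\chi)w_A+\tilde p\ .
\ee
The shifts by $\chi$ remove it from the last line of~\eqref{first} at quadratic
order. We use real standing waves of comoving wavenumber $K$, and write $k=K/a$.
The symbol $\simeq$ denotes equality under $\int dt\,a^3$, so that
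$\dot G\simeq-3HG$ for any $G$. After one integration by parts,
\begin{align}
\label{quad}
\cL_2\simeq{}&\half\dot\chi^2-\half(k^2+2\lambda^2w^2)\chi^2\nonumber\\
&+\sum_A\Bigl[\tilde e\cdot(\delta\dot c+H\delta c)
+\tilde p\cdot(\delta\dot b+2H\delta b)+M^2\delta b\cdot\delta c
-\lambda\chi\,w_A\cdot J\\
&\qquad\quad-\half\bigl(\tilde e^2+\tilde p^2+m^2\delta b^2+m^2\delta c^2\bigr)
-\frac{k^2}{2}\Bigl(\delta c_T^2+\delta b_L^2
+\frac{\tilde e_L^2+\tilde p_T^2}{m^2}\Bigr)\Bigr]\ ,\nonumber
\end{align}
where $T$ and $L$ denote transverse and longitudinal parts, and
\be
J=\tilde e+\tilde p+2H\delta c+H\delta b\ .
\ee

The sum splits into $3n$ sectors, one for each $A$ and each unit polarization
vector $\varepsilon$. The sectors communicate only through $\chi$. In each of
them, package the four real variables as
\be
\label{package}
\begin{array}{lll}
\hbox{transverse}\ (j=1):\ &\Phi=\delta c+i\tilde p/m\ ,\ &\Pi=\tilde e-im\,\delta b\ ,\\[3pt]
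\hbox{longitudinal}\ (j=2):\ &\Phi=\delta b+i\tilde e/m\ ,\ &\Pi=\tilde p-im\,\delta c\ ,
\end{array}
\ee
and set
\be
\alpha=jh\ ,\quad\alpha'=(3-j)h\ ,\quad z=1-i\alpha\ ,\quad
\kappa=\frac{M^2}{m}=m(1+\alpha\alpha')\ ,\quad
\eta=\lambda\chi\,w_A\!\cdot\varepsilon\ .
\ee
With $\Xi=\dot\Phi+jH\Phi-i\kappa\,\re\Phi$, the sector's share
of~\eqref{quad} is
\be
\cL_j\simeq\re\bigl[\bar\Pi(\Xi-\eta z)\bigr]-\half|\Pi|^2
-\half(k^2+m^2)|\Phi|^2-\eta\,m\,\im\bigl[(1+i\alpha')\Phi\bigr]\ .
\ee
The momentum is auxiliary, $\Pi=\Xi-\eta z$, and so
\be
\label{Lj}
\cL_j\simeq\half|\Xi|^2-\half(k^2+m^2)|\Phi|^2
-\eta\Bigl(\re[\bar z\,\Xi]+m\,\im\bigl[(1+i\alpha')\Phi\bigr]\Bigr)
+\half|z|^2\eta^2\ .
\ee

Now rotate by the phase of $z$, writing $\Phi=(z/|z|)(\sigma+i\varphi)$. Then
\be
\Xi=\frac z{|z|}\Bigl[\dot\sigma+jH\sigma+\alpha D
+i(\dot\varphi+jH\varphi-D)\Bigr]\ ,\qquad
D=\frac{\kappa(\sigma+\alpha\varphi)}{1+\alpha^2}\ .
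\ee
The coefficient of $-\eta$ in~\eqref{Lj} becomes
\be
\label{id1}
|z|\Bigl[\dot\sigma+jH\sigma+\alpha D
+\frac{\kappa\varphi+m(\alpha'-\alpha)\sigma}{1+\alpha^2}\Bigr]
=|z|\,(\dot\sigma+3H\sigma+\kappa\varphi)\ .
\ee
The terms of $\half|\Xi|^2$ of order zero and one in $D$ are
\begin{align}
\half\bigl|(\partial_t+jH)(\sigma+i\varphi)\bigr|^2
&\simeq\half(\dot\sigma^2+\dot\varphi^2)-H^2(\sigma^2+\varphi^2)\ ,\\
D\,(\partial_t+jH)(\alpha\sigma-\varphi)
&\simeq\frac\kappa2(\varphi\dot\sigma-\sigma\dot\varphi)
+\frac m2(\alpha-\alpha')D(\alpha\sigma-\varphi)\ ,
\end{align}
where we used $j(3-j)=2$. The last term combines with the remaining piece
$\half(1+\alpha^2)D^2$ into
$\half M^2(\sigma+\alpha\varphi)(\sigma+\alpha'\varphi)$. This is symmetric
under $\alpha\leftrightarrow\alpha'$, so it is the same for both kinds of
polarization. Using $\alpha+\alpha'=3h$ and $\alpha\alpha'=2h^2$, one finds
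\be
\label{id2}
\half|\Xi|^2-\half m^2|\Phi|^2\simeq
\half(\dot\sigma+3H\sigma+\kappa\varphi)^2+\half\dot\varphi^2-M^2\varphi^2\ .
\ee
Substituting~\eqref{id1} and~\eqref{id2} in~\eqref{Lj},
\be
\label{sector}
\cL_j\simeq\half\bigl(\dot\sigma+3H\sigma+\kappa\varphi-|z|\eta\bigr)^2
-\half k^2\sigma^2+\half\dot\varphi^2-\half(k^2+2M^2)\varphi^2\ .
\ee

We see that the $3n$ sectors are identical apart from the strength of their
source. The inflaton couples to them along a constant vector with components
$\lambda|z|\,w_A\!\cdot\varepsilon$, whose length is $\lambda w\rho$ with
\be
\label{rho}
\rho^2=(1+h^2)(1-q)+(1+4h^2)q=1+h^2+3h^2q\ ,\qquad
q=\hat k^iQ_{ij}\hat k^j\in[0,1]\ .
\ee
A time-independent $O(3n)$ rotation aligns this vector with one sector, and the
other $3n-1$ decouple.

Finally, introduce an auxiliary field $\cJ$ equal to the first bracket
in~\eqref{sector}, by writing $\half(\cdots)^2\to\cJ(\cdots)-\half\cJ^2$. Then
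$\sigma=-\dot\cJ/k^2$ can be eliminated, and the coupled sector becomes
\begin{align}
\label{three}
\cL&\simeq\frac{\dot\cJ^2}{2k^2}+\half\dot\varphi^2+\half\dot\chi^2-\cU\ ,\\
\cU&=\half\cJ^2+\half(k^2+2M^2)\varphi^2+\half(k^2+2\lambda^2w^2)\chi^2
-\cJ(\kappa\varphi-\rho\lambda w\chi)\ .\nonumber
\end{align}
Each decoupled sector has the same Lagrangian with $\chi$ omitted.
{\it The direction of the wave and the orientation of the condensate enter only
through the number $\rho$.}

\subsection{Stability\label{stab}}

The equations of motion of~\eqref{three} imply that the energy density
$\cE=\dot\cJ^2/2k^2+\half\dot\varphi^2+\half\dot\chi^2+\cU$ never increases:
\be
\label{lyap}
\dot\cE=-H\Bigl[\frac{4\dot\cJ^2}{k^2}+3\dot\varphi^2+3\dot\chi^2
+k^2(\varphi^2+\chi^2)\Bigr]\le0\ .
\ee
Minimizing over $\varphi$ and $\chi$ gives
\be
\label{Ubound}
\cU\ge\half\Bigl[c_s^2-\frac{\kappa^2}{k^2+2M^2}\Bigr]\cJ^2\ ,\qquad
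c_s^2\equiv1-\frac{\rho^2}2=\frac{1-(1+3q)h^2}{2}\ .
\ee
Suppose first that $c_s^2>0$, that is,
\be
\label{threshold}
m^2>(1+3q)H^2\ .
\ee
Then $\cE$ is positive definite as well as decreasing for all
\be
k^2>k_*^2=\frac{\kappa^2}{c_s^2}-2M^2=\frac{3(1+q)(1+2h^2)}{c_s^2}\,H^2\ .
\ee
For $m\ge10H$ this covers all $k>3.6H$. Below $k_*$ the instantaneous
frequencies, defined by diagonalizing $\cU$ against the kinetic terms,
satisfy
\be
\omega^2\ge c_s^2k^2-\frac{\kappa^2k^2}{k^2+2M^2}
\ge-\bigl(\kappa-\sqrt2\,c_sM\bigr)^2\ge-\Bigl(\frac{6H^2}{m}\Bigr)^2\ .
\ee
The second step is the inequality of arithmetic and geometric means, and the
third uses $\kappa^2-2c_s^2M^2=3(1+q)H^2\kappa/m$. For $m\gg H$, any imaginary
frequency is thus far below the Hubble damping rate. In the decoupled sectors
$\cU$ is positive definite for all $k$ once $\kappa^2<2M^2$, that is, once
$m>\sqrt2H$.

Suppose instead that $\rho^2>2$. Restricting to trial vectors with $\varphi=0$
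bounds the lowest frequency from above,
\be
\omega^2\le k^2+\lambda^2w^2-\lambda w\sqrt{\lambda^2w^2+\rho^2k^2}\ .
\ee
At $k^2=\lambda^2w^2(\rho^4-4)/4\rho^2$ the right side equals
$-\lambda^2w^2(\rho^2-2)^2/4\rho^2$. In the drift regime $\lambda w\gg H$ this
is a rapid instability deep inside the horizon, and its rate diverges as
$m\to0$.

The threshold~\eqref{threshold} is therefore sharp. Imposed in all directions,
it reads $m>2H$ for a single pair and $m>\sqrt2H$ for a triad. The latter
resembles the condition for scalar stability of chromo-natural
inflation~\cite{DP}, but here it is not accompanied by an unstable helicity-two
mode. Since $H$ decreases, the condition only improves as inflation proceeds.

\subsection{The power spectrum and its anisotropy\label{spectrum}}

Now take $Z\gg1$ and $h\ll1$. The fields $\chi$ and $\varphi$ are heavy, and
remain in their adiabatic vacuum around
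\be
\label{heavy}
\chi=-\frac{\rho\,\cJ}{2\lambda w}\ ,\qquad
\varphi=\frac{\kappa\,\cJ}{k^2+2M^2}\ .
\ee
The light mode has $\omega\approx k^2/2m$, and freezes at $k^2\sim mH$.
Counting $k^2\sim mH$ and $\partial_t\sim H$, and using
$c_s^2-\kappa^2/2M^2=-\frac32h^2(1+q)$, its Lagrangian is
\be
\label{Leff}
\cL=\frac{\dot\cJ^2}{2k^2}-\frac{k^2\cJ^2}{8m^2}
+\Bigl[\frac{\dot\cJ^2}{8m^2}+\frac{k^4\cJ^2}{16m^4}
+\frac34h^2(1+q)\cJ^2\Bigr]+\dots
\ee
The bracket is of relative order $h$. Omitted terms are of relative order $h^2$
or $1/Z$.

At late times $\cJ$, and hence $\chi$, is constant. Because
$P=\dot X+\lambda\,b\cdot c$ relaxes to $P_0$, the size of the condensate is
then unperturbed. What remains is a time shift $\vartheta=\chi/v$, giving the
curvature perturbation $\zeta=-H\vartheta$, together with a change of $Q$. For
a single pair or a triad, rotational invariance prevents $\delta Q$ from
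changing the number of e-foldings at linear order. To the order we work,
$\cJ=-2m^2w\vartheta$.

It is convenient to compute the late-time wavefunction
$\Psi\propto\exp(-\half\psi_2\vartheta^2+\frac16\psi_3\vartheta^3)$ as
$e^{i\cS}$ on the classical solution. In terms of $x=ik^2/4mH$, the leading
equation of motion is $F''-\frac3{2x}F'-F=0$. The Bunch-Davies solution with
$F(0)=1$ is
\be
F=\frac{x^{5/4}K_{5/4}(x)}{2^{1/4}\Gamma(\frac54)}\ ,\quad
F'=-\frac{x^{5/4}K_{1/4}(x)}{2^{1/4}\Gamma(\frac54)}=-2x+\beta x^{3/2}+\dots\ ,\quad
\beta=\frac{4\sqrt2\,\Gamma(\frac34)}{\Gamma(\frac14)}\ .
\ee
The on-shell action gives $\psi_2=-2m^3w^2a^3F'/F$. With
$\cK=K^3(4mH)^{-3/2}$, so that $a^3=\cK|x|^{-3/2}$, its late-time limit yields
\be
\label{leading}
\re\psi_2=\sqrt2\,\beta\,m^3w^2\cK\ ,\qquad
\Delta_\zeta^2=\frac{H^2K^3}{4\pi^2\,\re\psi_2}
=\frac{H^4}{4\pi^2m^2w^2}\,\frac{\Gamma(\frac14)}{\Gamma(\frac34)}\,h^{-1/2}\ .
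\ee

Corrections follow by evaluating the remaining terms of the action on this
solution. For a function $G(x)$ that is real at real $x$, rotating the contour
gives
\be
\label{wick}
\re\Bigl[i\!\int\! dt\,a^3\,G\Bigr]
=-\frac{\cK}{2\sqrt2\,H}\int_0^\infty\!dx\,x^{-5/2}\bigl[G(x)-G(0)\bigr]\ ;
\ee
the constant $G(0)$ contributes only a phase to $\Psi$. The standard
integrals~\cite{GR}
\begin{align}
\int_0^\infty\! dx\,x^{t-1}K_\mu K_\nu&=\frac{2^{t-3}}{\Gamma(t)}
\prod_{\pm,\pm}\Gamma\Bigl(\frac{t\pm\mu\pm\nu}2\Bigr)\ ,&&t>|\mu|+|\nu|\ ,\nonumber\\
\int_0^\infty\! dx\,x^{t-1}K_\nu&=2^{t-2}\prod_\pm\Gamma\Bigl(\frac{t\pm\nu}2\Bigr)\ ,&&t>|\nu|\ ,
\end{align}
supply everything we will need:
\begin{align}
\label{ints}
\int\frac{F^2}{x^{1/2}}&=\frac{21\pi\beta}{64}\ ,&
\int\frac{F'^2}{x^{1/2}}&=\frac{3\pi\beta}{64}\ ,&
\int\frac{F^2-1}{x^{5/2}}&=-\frac{\pi\beta}2\ ,\nonumber\\
\int\frac{-F'}{x^{3/2}}&=\sqrt{2\pi}\ ,&
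\int\frac{-FF'}{x^{3/2}}&=\frac{3\pi\beta}8\ ,&
\int\frac{F'^2}{x^{3/2}}&=\frac\beta4\ .
\end{align}
(The third follows from the fifth on integrating by parts.)

On $\cJ=F$ we have $\dot F=-2HxF'$ and $k^4=-16m^2H^2x^2$. The bracket
in~\eqref{Leff} is then $-\half W$, with
\be
W=h^2\Bigl[2x^2F^2-x^2F'^2-\tfrac32(1+q)F^2\Bigr]\ .
\ee
It shifts $\psi_2$ by $4m^4w^2\,i\!\int\!dt\,a^3W$, and so
\be
\label{nlo}
\delta\equiv\frac{\delta\Delta_\zeta^2}{\Delta_\zeta^2}
=\frac1{h\beta}\int_0^\infty\!dx\,\frac{W(x)-W(0)}{x^{5/2}}
=\pi h\Bigl(\frac{87}{64}+\frac34q\Bigr)\ .
\ee
Equations~\eqref{leading} and~\eqref{nlo} give the spectrum~\eqref{main}.%
\footnote{As a check, drop $\chi$ in~\eqref{three} and replace $\kappa$ and
$2M^2$ by $2m$ and $4m^2$. This describes two massless scalars with derivative
mixing $2m$. The same steps give $W=h^2x^2(F^2-F'^2)$ and
$\delta=9\pi h/32$, in agreement with the strong-mixing expansion of the exact
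spectrum in~\cite{Pinol}.}
Evaluating it as each mode freezes, and using~\eqref{eps}, the tilt is
\be
\label{tilt}
n_s-1=\frac{\eta_V-\frac92\epsilon_V}{Z}-\frac{\epsilon\,\delta}{1+\delta}\ .
\ee
For a single pair the spectrum is proportional to
$1+g_*(\hat k\cdot\hat n)^2$, with
\be
\label{gstar}
g_*=\frac{3\pi}{4}\,\frac Hm\,\bigl[1+O(h)\bigr]\ .
\ee
This anisotropy survives the de Sitter limit, and so is distinct from any
effect of the shear~\eqref{shear}.

\subsection{Non-Gaussianity}

The cubic terms of~\eqref{first} are
\be
\cL_3=\lambda\dot\chi\,\delta b\cdot\delta c+\frac{\lambda}{m^2}
\Bigl[(\nabla\!\cdot\tilde e)(\delta b\cdot\!\nabla\chi)
+(\nabla\!\times\tilde p)\cdot(\nabla\chi\times\delta c)\Bigr]\ .
\ee
Only the coupled sector contributes to $\langle\zeta^3\rangle$ at tree level.
At leading order in $h$, its light mode has $\Phi=\sigma+i\cJ/2m$ and
$\Pi=\half\cJ-im\sigma$. By~\eqref{package} and~\eqref{heavy}, this means
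\be
\delta b_A=\delta c_A=\sigma\,w_A/w\ ,\qquad
\tilde e_A=\tilde p_A=-\lambda\chi\,w_A\ .
\ee
In particular the light mode carries no anisotropic stress at this order. Since
$(w_A\!\cdot\!\nabla\chi)^2+(w_A\!\times\!\nabla\chi)^2=w_A^2(\nabla\chi)^2$,
the orientation also drops out of the interaction:
\be
\cL_3=m^2\sigma^2\dot\vartheta-m^2w\,\sigma(\nabla\vartheta)^2\ .
\ee

On the solution $\vartheta=F$ we have $\sigma=-\dot\cJ/k^2=-imwF'$. For an
equilateral triangle of momenta, the sum over permutations of the legs is
$12m^4w^2H\,xF'(F^2+F'^2)$. Equation~\eqref{wick} then gives
\be
\re\psi_3=3\sqrt2\,m^4w^2\cK\,{\cal I}\ ,\qquad
{\cal I}=\int_0^\infty\!dx\,x^{-3/2}(-F')(F^2+F'^2)\ .
\ee
Stripped of delta functions, the correlators are
$\langle\vartheta^2\rangle=1/(2\,\re\psi_2)$ and
$\langle\vartheta^3\rangle=2\,\re\psi_3\,\langle\vartheta^2\rangle^3$.
The equilateral amplitude is therefore
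\be
\label{fnl}
\fnl\equiv\frac5{18}\frac{\langle\zeta^3\rangle}{\langle\zeta^2\rangle^2}
=-{\cal C}\,\frac mH\ ,\qquad{\cal C}=\frac{5\,{\cal I}}{6\beta}\ .
\ee

The constant can be bracketed using~\eqref{ints}. Dropping $F'^2$ and applying
the Cauchy-Schwarz inequality with weight $-x^{-3/2}F'$ gives
${\cal I}>(3\pi\beta/8)^2/\sqrt{2\pi}$. Since $0<-F'<F\le1$, we also have
${\cal I}<(\frac{3\pi}8+\frac14)\beta$. Hence
\be
\label{Cbound}
0.88<{\cal C}<1.2\ .
\ee

\subsection{Gravitational waves}

The decoupled sectors describe fluctuations in the orientation of the
condensate. They are not amplified, but once frozen they source a small shear
for the rest of inflation, much as the vector does in~\cite{WKS2}. We compute
the effect for the triad.

For $k\ll m$, eliminating $\varphi$ leaves
$\cL=\dot\cJ^2/2k^2-\half c_0^2\cJ^2$, with
$c_0^2=1-\kappa^2/2M^2\approx\half$. The canonical variable $U=a^2\cJ/K$ obeys
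$\partial_\tau^2U+(c_0^2K^2-6/\tau^2)U=0$ in conformal time, whence
$\Delta_\cJ^2=9H^4/4\pi^2c_0^5$ at late times. A frozen mode has
$\delta b=\delta c\equiv\delta w$, $\tilde e=H\delta w$ and
$\tilde p=2H\delta w$, so that $\cJ\approx J=6H\delta w$. Each component thus
has the spectrum
\be
\Delta_{\delta w}^2=\sqrt2\,\Bigl(\frac H{2\pi}\Bigr)^2\ .
\ee

Take $w_{Ai}=w\,\delta_{Ai}/\sqrt3+t_{Ai}$, with $t$ transverse and traceless.
Its two polarizations lie in the decoupled sectors, and
$\delta Q_{ij}=2t_{ij}/\sqrt3\,w$. Outside the horizon all components of the
condensate obey the same linear equations, up to effects of the small
shear~\eqref{shear}, so $\delta Q$ stays constant. Integrating
$\dot\gamma_{ij}=2\Sigma_{ij}$, the metric perturbation acquires a piece
\be
\gamma_{ij}=\frac{4wN_w}{\sqrt3\,\mpl^2}\,t_{ij}\ ,\qquad
N_w=\frac1{w^2}\int dN\,w^2(N)\ .
\ee
Here $w$ and $t$ are evaluated at horizon exit, and the integral runs over the
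remaining e-foldings. Adding the vacuum contribution, at leading order in
$1/N_w$ we obtain the parity-even spectrum
\be
\label{tensor}
\Delta_\gamma^2=\frac{2H^2}{\pi^2\mpl^2}
\Bigl[1+\frac{8\sqrt2}{3}\,\epsilon\,h^2N_w^2\Bigr]\ .
\ee

\subsection{Axion example}

Consider the triad on the potential $\cV=\mu^4[1+\cos(X/f)]$ of natural
inflation~\cite{FFO}. Let $s=\sin(X/2f)$, so that $H=H_0\sqrt{1-s^2}$. With
constant velocity $v$, the number of e-foldings left is $N_e=2fH_0(1-s)/v$, up
to corrections from the last few. Since $w^2\propto\cV'/H\propto s$, the
condensate persists until inflation ends. One finds
\be
\epsilon=\frac{s}{(1+s)N_e}\ ,\quad
\frac{\eta_V}{\epsilon_V}=2-\frac1{s^2}\ ,\quad
N_w=\frac{1+s}{2s}N_e\ ,\quad
\lambda f=\frac{M^2N_e}{2H}\sqrt{\frac{1+s}{1-s}}\ .
\ee
Take $N_e=55$ and $s=3/4$, so that $\epsilon=0.0078$, and fix $H$ from
$\Delta_\zeta^2=2.1\times10^{-9}$. Equations~\eqref{main}, \eqref{tilt},
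\eqref{fnl} and~\eqref{tensor} then give the following values, with
$r=\Delta_\gamma^2/\Delta_\zeta^2$:
\begin{center}
\begin{tabular}{c|ccccc}
$m/H$&$n_s$&$r$&$\fnl$&$H/\mpl$&$\lambda f/\mpl$\\\hline
10&0.964&0.020&$-12$ to $-9$&$9.6\times10^{-6}$&0.071\\
20&0.965&0.010&$-24$ to $-18$&$8.8\times10^{-6}$&0.26
\end{tabular}
\end{center}

Both rows agree with $n_s=0.9649\pm0.0042$~\cite{Planck},
$r<0.036$~\cite{BK} and $\fnl^{\rm equil}=-26\pm47$~\cite{PlanckNG}.%
\footnote{We identify the equilateral amplitude~\eqref{fnl} with that of the
equilateral template, which is an approximation. The larger tilt
$n_s\approx0.974$ favored by some data combinations~\cite{ACT} would call for a
different potential; a linear one gives $n_s\approx1-3/(2N_e)$.}
The omitted terms in the scalar amplitude should be of order $\delta^2$, about
25\% in the first row and 6\% in the second. Even dropping the correction
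$\delta$ altogether raises $r$ only to $0.029$ and $0.012$.

As long as $Z\gg1$, these predictions depend on $\lambda$ and $f$ only through
their product. For instance, the first row is realized by $f=\mpl/2$ and
$\lambda=0.14$. The potential then has $\epsilon_V=2.6$ and $\eta_V=0.6$, and
the inflaton is slowed by a factor $Z\approx330$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}

A mass for the form fields turns the D7-brane example of~\cite{MAW} into a
predictive model. Drift is a global attractor of the homogeneous dynamics in
the de Sitter limit, the fluctuations reduce exactly to three oscillators, and
their stability is decided by one inequality. The helical instability of
chromo-natural inflation is thus not intrinsic to Chern-Simons drift. It comes
from the spatial derivative in $\dot X\,A\cdot\nabla\!\times\!A$, which the
coupling $\dot X\,b\cdot c$ lacks.

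How large are quantum corrections? Our results are at tree level, and here we
can offer only a dimensional estimate. With Stueckelberg fields present,
$\lambda$ is not quantized, and the theory has a cutoff of order
$4\pi m/\lambda$. Loops should generate a quartic term of order
$\lambda^4w^4/16\pi^2$, whose ratio to the mass term is
$\xi=(\lambda^2w/4\pi m)^2$. This shifts $c_s^2$ by $O(\xi)$, and so
by~\eqref{nlo} changes the spectrum by a fraction of order $\xi/h$. In the two
rows of the table, $\xi<h$ requires $f\gtrsim0.4\,\mpl$ and
$f\gtrsim0.9\,\mpl$ respectively; the example with $f=\mpl/2$ has
$\xi/h\approx0.4$. Slowing the inflaton by a factor of up to a few hundred thus
appears to need no tuning, which is enough to address the eta problem. Much
smaller decay constants would need a cancellation.

Two further matters are left open. We have not derived the hierarchy
$f\gg m/\lambda$ from a string compactification. We have also not treated
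reheating, and have assumed that it does not convert the orientation modes into
additional metric perturbations.

Finally, the anisotropy anticipated in~\cite{MAW} can now be made quantitative.
The measured value is $g_*=0.002\pm0.016$~\cite{KK}. With several pairs the
condensate need not be very isotropic: by~\eqref{main}, at $m=20H$ the
eigenvalues of $Q$ may differ by up to about $0.3$. With a single pair there is
no such freedom. Equations~\eqref{gstar}, \eqref{fnl} and~\eqref{Cbound} give,
at leading order,
\be
g_*>0\ ,\qquad g_*\fnl=-\frac{3\pi}4\,{\cal C}\ ,\qquad
2.0<\frac{3\pi}4\,{\cal C}<2.9\ ,
\ee
independently of the potential, the coupling and the mass. We expect this
relation to require that the two masses in~\eqref{action} agree to a fractional
accuracy better than $h$.

At two standard deviations, the bound on $g_*$ requires $m/H\gtrsim70$, and the
bound on $\fnl$ requires $m/H\lesssim135$. On the cosine potential this window
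corresponds to $\lambda f$ of several $\mpl$, so the triad is the better
candidate for a sub-Planckian axion. The single pair, on the other hand, cannot
make both signals small at once. Improving each bound by a factor of two would
either reveal it or rule it out.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
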